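\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sld}{\mathfrak{sl}_d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\title{\bf Universal Algebraic Gate Sets with an Exact $2$-Design\\
Have Exact $t$-Designs for All $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An exact unitary $t$-design is a finite collection of unitary matrices whose
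unweighted moments of order $t$ are those of the Haar measure. No finite
group contains such designs for all $t$. We determine which finite gate sets
with algebraic entries generate a group that does: this happens if and only
if the group is dense and contains a $2$-design. The designs may then be taken
simple (that is, free of repeated elements), and the condition can be decided
from the gates by an arithmetic test. In particular, Clifford+$T$ circuits
form simple exact $t$-designs for all $t$, on any number of qubits. In
contrast, braids acting on a Fibonacci qubit form no exact $2$-design, and the
theorem is false for gates with transcendental entries.
\end{abstract}

\section{Introduction}

Let $d\ge2$, and let $\PU(d)$ be the group of $d\times d$ unitary matrices
modulo phases. An \emph{exact unitary $t$-design} (a \emph{$t$-design}, from
now on) is a nonempty finite multiset $X$ in $\PU(d)$ such that
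\[
\frac1{|X|}\sum_{U\in X}U^{\otimes t}\otimes\overline U^{\otimes t}
\ =\ \int U^{\otimes t}\otimes\overline U^{\otimes t}\,dU ,
\]
where $dU$ is the Haar probability measure. The integer $t$ is its
\emph{strength}, and the design is \emph{simple} if its elements are distinct.
A \emph{gate set} is a finite set of $d\times d$ unitary matrices that is
closed under inverses. We write $\Gamma$ for the subgroup of $\PU(d)$ that it
generates. The gate set is \emph{universal} if $\Gamma$ is dense, and
\emph{algebraic} if the entries of the gates are algebraic numbers.

Unitary designs were introduced in quantum information
theory~\cite{DCEL,GAE}, and they exist for all $t$ and $d$ by a theorem of
Seymour and Zaslavsky~\cite{SZ}. Explicit constructions were given by Bannai,
Nakata, Okuda, and Zhao~\cite{BNOZ} and turned into quantum circuits
in~\cite{Nak}. These circuits use rotation angles that depend on $t$. Designs
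with rational coordinates were studied by Cui, Xia, and Xiang~\cite{CXX}, and
were recently obtained on unitary groups by Misawa, Sawa, and
\v{S}piranec~\cite{MSS}. A fault-tolerant quantum computer, however, has one
fixed gate set, and the unitary matrices with rational coordinates do not form
a finitely generated group.

Over a fixed gate set, much is known about approximate
designs~\cite{BHH,Haf}, and a standard convexity argument shows that every
dense subgroup supports designs with suitable real weights. The familiar exact
examples with equal weights come from finite groups. The multiqubit Clifford
group is a $3$-design~\cite{Webb,Zhu} but not a $4$-design~\cite{ZKGG}. Bannai,
Navarro, Rizo, and Tiep~\cite{BNRT} showed that no finite group is a
$6$-design, and that none is a $4$-design when $d\ge3$. We know of no earlier
result that places designs of every strength in a single finitely generated
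group. Such a group has to be dense, since a sequence of designs of growing
strength equidistributes.

To state our result, put $\tau(g)=|\tr g|^2$, and let the \emph{trace field}
$K\subset\R$ be the field generated by the numbers $\tau(g)$ with
$g\in\Gamma$. For an algebraic gate set, $K$ is a number field.

\begin{theorem}\label{thm:main}
For a universal algebraic gate set, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\Gamma$ contains a simple $t$-design for every $t$.
\item[\rm(b)] $\Gamma$ contains a $2$-design.
\item[\rm(c)] $0\le\sigma(\tau(g))\le d^2$ for every embedding
$\sigma:K\to\R$ and every $g\in\Gamma$.
\end{itemize}
When these conditions hold, $\Gamma$ can be partitioned, for each $t$, into
simple $t$-designs of equal size.
\end{theorem}

Condition (c) places no restriction on the nonreal embeddings of $K$. It
amounts to the positive definiteness of finitely many explicit matrices
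(Proposition~\ref{prop:test}). It is automatic when $K=\Q$, as for the free
groups of rotations of Lubotzky, Phillips, and Sarnak~\cite{LPS}. Condition (b)
is often easier still. The Clifford group is a $2$-design, and together with
any non-Clifford gate it generates a dense subgroup~\cite{NRS}. This gives the
following.

\begin{corollary}\label{cor:clifford}
Let $n\ge1$. The group generated by the $n$-qubit Clifford group and any
non-Clifford gate with algebraic entries contains a simple $t$-design for
every $t$. In particular, this is true of Clifford+$T$ circuits without
ancillas.
\end{corollary}

In $\PU(d)$ itself there are $t$-designs of size polynomial in
$t$~\cite{Kane}. Over a fixed algebraic gate set they must be much larger.

\begin{theorem}\label{thm:size}
Fix a gate set that satisfies the conditions of Theorem~\ref{thm:main}. Every
$t$-design in $\Gamma$ has at least $e^{(1-o(1))t}$ elements. If $K$ is totally
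real, as it is for Clifford+$T$, then $\Gamma$ contains a simple $t$-design
with at most $\exp\bigl(t^{d^2}(\log t)^{O(1)}\bigr)$ elements.
\end{theorem}

Finally, universality alone does not produce designs, and algebraicity cannot
be dropped from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:examples}
\leavevmode
\begin{itemize}
\item[\rm(i)] Let $r\ge5$ and $r\ne6,10$. The image in $\PU(2)$ of the Jones
representation of the three-strand braid group at $e^{2\pi i/r}$ contains no
$2$-design. The case $r=5$ is the Fibonacci qubit.
\item[\rm(ii)] The group generated by the one-qubit Clifford group and
$\mathrm{diag}(1,e^{i\theta})$ contains a $4$-design if and only if
$e^{i\theta}$ is algebraic and $e^{4i\theta}\ne1$.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{thm:main} rests on the observation that real weights
can be replaced by integer multiplicities exactly when they work for all
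Galois conjugates of the gates at once. These conjugates need not be unitary,
and may generate unbounded groups. We show that an unbounded conjugate is an
obstruction only when its traces are real. Our results on size are less
complete: the two bounds in Theorem~\ref{thm:size} do not match, and we give no
upper bound when $K$ has a nonreal embedding. We leave open the following
question.
\begin{equation}
\text{\it Are there Clifford+$T$ $t$-designs with $e^{O(t)}$ elements, for
fixed $d$?}\tag{$\star$}
\end{equation}

Section~\ref{sec:prelim} fixes notation and collects some facts about Galois
conjugates. Section~\ref{sec:avg} proves a general averaging theorem, from
which Theorem~\ref{thm:main} is derived in Section~\ref{sec:main}.
Theorems~\ref{thm:size} and~\ref{thm:examples} are proved in
Section~\ref{sec:more}. Two technical lemmas are postponed to
Section~\ref{sec:tech}.

\section{Preliminaries}\label{sec:prelim}

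Let $G=\PGL_d(\C)$. It contains $\PU(d)$ as a Zariski dense, maximal compact
subgroup. Fix $t\ge1$, and for $g\in G$ define
\[
M(g)=g^{\otimes t}\otimes\bigl((g^{-1})^{\mathsf T}\bigr)^{\otimes t},
\qquad \tau(g)=\tr(g)\tr(g^{-1}).
\]
On $\PU(d)$ these agree with the expressions in the introduction. Note that
$\tau-1$ is the character of the adjoint representation $\Ad$ of $G$ on
$\sld=\sld(\C)$, which is irreducible.

Let $P=\int M(U)\,dU$. This is the orthogonal projection onto the vectors fixed
by $\PU(d)$. By Zariski density, these are also the vectors fixed by $G$, and
the vectors fixed by $\PGL_d(\Q)$. Hence $P$ has rational entries. Moreover
$M(g)P=PM(g)=P$ for all $g\in G$. Setting $R(g)=M(g)-P$, we get
\begin{equation}\label{eq:mult}
R(gh)=R(g)R(h)=R(g)M(h)=M(g)R(h).
\end{equation}
The map $R$ is zero on the image of $P$, and on the kernel of $P$ it is a
direct sum of nontrivial irreducible algebraic representations of $G$. A
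nonempty multiset $X$ in $\PU(d)$ is a $t$-design if and only if
\begin{equation}\label{eq:design}
\sum_{x\in X}R(x)=0 .
\end{equation}
By \eqref{eq:mult}, left and right translates of a $t$-design are $t$-designs.
Since $\tr(UU^*)=d$, a $t$-design is also a design of every smaller strength.

Now fix a universal algebraic gate set. Implied constants may depend on it,
but not on $t$. Let $F\subset\C$ be a finite Galois extension of $\Q$ that
contains the entries of the gates, and let $q$ be a positive integer such that
$q$ times each entry is an algebraic integer. For $\sigma\in\Gal(F/\Q)$ and
$g\in\Gamma$, let $g^\sigma\in G$ be obtained by applying $\sigma$ to each
entry. Then $R(g^\sigma)=R(g)^\sigma$ and $\tau(g^\sigma)=\sigma(\tau(g))$.
Every embedding of $K$ into $\C$ is the restriction of such a $\sigma$.

We will use Burnside's theorem, which says that an irreducible group of complex
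matrices spans the full matrix algebra over $\C$. The first lemma is standard
in the theory of trace fields; compare~\cite{Vin}.

\begin{lemma}\label{lem:conj}
Each group $\Gamma^\sigma$ is Zariski dense in $G$. If $\tau$ is bounded on
$\Gamma^\sigma$, then $\Gamma^\sigma$ is conjugate in $G$ to a dense subgroup
of $\PU(d)$.
\end{lemma}

\begin{proof}
Take a basis of the regular functions on $G$ consisting of functions defined
over $\Q$. Since $\Gamma$ is Zariski dense, any finitely many of them are
linearly independent on $\Gamma$. This is witnessed by a nonzero determinant of
values in $F$, and applying $\sigma$ shows that they are independent on
$\Gamma^\sigma$. So $\Gamma^\sigma$ is Zariski dense.

It follows that $\Ad(\Gamma^\sigma)$ is irreducible, and therefore contains a
basis $\Ad(h_1),\dots,\Ad(h_m)$ of $\End(\sld)$. The numbers
$\tr(\Ad(g)\Ad(h_i))=\tau(gh_i)-1$ are linear coordinates of $\Ad(g)$. If
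$\tau$ is bounded, then so is $\Ad(\Gamma^\sigma)$. As $\Ad$ is a closed
embedding, $\Gamma^\sigma$ then has compact closure, and is conjugate into
$\PU(d)$. This closure is infinite, so its complexified Lie algebra is a
nonzero invariant subspace of $\sld$, hence all of $\sld$. The closure is thus
conjugate to the whole of $\PU(d)$.
\end{proof}

The entries of $M(g)$ are monomials of degree $t$ in the entries of
$g\otimes(g^{-1})^{\mathsf T}$, which ranges over a variety of dimension
$d^2-1$. They therefore span a space of functions of dimension
$\delta=O(t^{d^2-1})$. Let $A$ be the $\Q$-span of $M(\Gamma)$, and let
$\Delta=\dim_\Q A$. Then $\Delta\le[F:\Q]\,\delta=O(t^{d^2-1})$.

\begin{lemma}\label{lem:height}
There are a $\Q$-linear isomorphism $\kappa:A\to\Q^\Delta$ and a constant
$c>0$, independent of $t$, with the following property. If $g$ is a product of
at most $L$ gates, where $L\ge1$, then $q^{2tL}\kappa(M(g))$ is an integer
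vector with entries of absolute value at most $e^{ctL}$.
\end{lemma}

\begin{proof}
The entries of $q^{2tL}M(g)$ are algebraic integers in $F$, all of whose
conjugates have modulus $e^{O(tL)}$. Their coordinates in a fixed integral
basis of $F$ are thus integers of size $e^{O(tL)}$. Let $\kappa$ consist of
$\Delta$ of these coordinate functionals that are independent on $A$.
\end{proof}

\section{The averaging theorem}\label{sec:avg}

In this section $\Gamma$ may be any group, and $F\subset\C$ any finite Galois
extension of $\Q$. A \emph{weight} is a nonzero, finitely supported function
$\mu:\Gamma\to[0,\infty)$. For a matrix-valued function $\pi$ on $\Gamma$, we
write $\pi(\mu)=\sum_g\mu(g)\pi(g)$. The convolution of two weights is a weight,
and $\pi(\mu*\nu)=\pi(\mu)\pi(\nu)$ whenever $\pi$ is multiplicative.

We consider irreducible complex representations $\pi$ of $\Gamma$, of finite
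dimension $n$, that have one of the two properties below.
\begin{itemize}
\item[\bf 1.] {\bf Compactness.} The representation $\pi$ is nontrivial, and
$\pi(\Gamma)$ is bounded.
\item[\bf 2.] {\bf Full real span.} Every complex $n\times n$ matrix is a
\emph{real} linear combination of elements of $\pi(\Gamma)$.
\end{itemize}

\begin{theorem}\label{thm:avg}
Let $R$ be a multiplicative map from $\Gamma$ to square matrices over $F$.
Suppose that, for every $\sigma\in\Gal(F/\Q)$, the map $R^\sigma$ is a direct
sum over $\C$ of a zero map and irreducible representations, each having
Property~1 or Property~2. Then $\sum_{x\in X}R(x)=0$ for some nonempty finite
multiset $X$ in $\Gamma$.
\end{theorem}

The theorem follows from two lemmas. The first uses the classical fact, which
goes back to Poincar\'e, that a polynomial without positive roots divides one
with nonnegative coefficients.

\begin{lemma}\label{lem:kill}
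If $\pi$ has Property~1 or Property~2, then $\pi(\mu)=0$ for some weight $\mu$.
\end{lemma}

\begin{proof}
We first find a weight $\nu$ such that $\pi(\nu)$ has no eigenvalue in
$[0,\infty)$.

Under Property~1, the closure $H$ of $\pi(\Gamma)$ is a compact group. By Schur
orthogonality, $\int_Hh\,dh=0$ and $\int_H\overline{\tr h}\;h\,dh=I/n$, while
$\int_H(\tr h)\,h\,dh$ is either $0$ or $I/n$. Hence
\[
\int_H\Bigl(1-\frac{\re\tr h}{n}\Bigr)\,h\;dh
\]
is a negative multiple of $I$. The factor in parentheses is nonnegative. A
sufficiently fine Riemann sum, with nodes in the dense subset $\pi(\Gamma)$,
gives $\nu$.

Under Property~2, choose $g_1,\dots,g_k$ whose images span the complex matrices
over $\R$. The linear map $w\mapsto\sum_jw_j\pi(g_j)$ on $\R^k$ is onto, so it
takes the positive orthant to an open set. Matrices without real eigenvalues
are dense, as one sees by adding $i\varepsilon I$. Some positive $w$ therefore
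gives $\nu$.

Let $z$ be an eigenvalue of $\pi(\nu)$. Since $z\notin[0,\infty)$, there is an
integer $m\ge1$ with $\re z^m\le0$. The polynomial
\[
x^{2m}-2(\re z^m)\,x^m+|z|^{2m}
\]
has nonnegative coefficients and vanishes at $z$. Let $p$ be the product of
these polynomials over all eigenvalues, counted with multiplicity. Then
$\mu=p(\nu)$, computed under convolution, is a weight, and
$\pi(\mu)=p(\pi(\nu))=0$ by the Cayley--Hamilton theorem.
\end{proof}

\begin{lemma}\label{lem:descent}
If a weight $\mu$ satisfies $R^\sigma(\mu)=0$ for all $\sigma\in\Gal(F/\Q)$,
then $\sum_{x\in X}R(x)=0$ for some nonempty finite multiset $X$ whose elements
lie in the support of $\mu$.
\end{lemma}

\begin{proof}
Let $(\omega_j)$ be a basis of $F$ over $\Q$, and write
$R(g)=\sum_j\omega_jR_j(g)$ with rational matrices $R_j(g)$. The hypothesis says
that $\sum_j\sigma(\omega_j)R_j(\mu)=0$ for every $\sigma$. The square matrix
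$(\sigma(\omega_j))$ is invertible, so $R_j(\mu)=0$ for every $j$. This is a
homogeneous linear system with rational coefficients in the nonzero values of
$\mu$. Its rational solutions are dense in its real solutions, so it has a
solution in positive integers. Use these integers as multiplicities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Apply Lemma~\ref{lem:kill} to each irreducible summand of each $R^\sigma$, and
let $\mu$ be the convolution of the resulting weights, in any order. On each
summand, $\mu$ acts as a product of matrices one of which is zero. Thus
$R^\sigma(\mu)=0$ for all $\sigma$, and Lemma~\ref{lem:descent} applies.
\end{proof}

The device of annihilating representations separately and then multiplying
also underlies the construction in~\cite{BNOZ}.

\section{Proof of the main result}\label{sec:main}

We return to the notation of Section~\ref{sec:prelim}. Clearly (a) implies (b).
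We show first that (b) implies (c), and then use Theorem~\ref{thm:avg} to show
that (c) implies (a).

\subsection{The arithmetic condition}

The Haar integrals of $\tau$ and $\tau^2$ are $1$ and $2$, respectively. If
$X\subset\Gamma$ is a $2$-design, then so is $gX$, and hence
\[
\sum_{x\in X}\bigl(\tau(gx)-1\bigr)^2=|X|\qquad\text{for all }g\in\Gamma .
\]
This identity takes place in $K$. Let $\sigma\in\Gal(F/\Q)$ be real on $K$.
After we apply $\sigma$, every term is still nonnegative, so
$|\sigma(\tau(gx))-1|\le|X|^{1/2}$. For fixed $x$, the element $gx$ runs over
all of $\Gamma$. Thus $\tau$ is bounded on $\Gamma^\sigma$. By
Lemma~\ref{lem:conj}, this group is conjugate into $\PU(d)$, where
$0\le\tau\le d^2$. This proves (c).

The condition can be checked by a finite computation. Let $m=(d^2-1)^2$, and
choose $g_1=1,g_2,\dots,g_m\in\Gamma$ such that the matrices $\Ad(g_i)$ form a
basis of $\End(\sld)$. Define the $m\times m$ matrix $Q$ by
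$Q_{ij}=\tau(g_ig_j^{-1})-1$.

\begin{proposition}\label{prop:test}
The field $K$ is generated by the entries of $Q$ and the numbers
$\tau(sg_ig_j^{-1})$, where $s$ is a gate. Condition {\rm(c)} holds if and only
if $\sigma(Q)$ is positive definite for every embedding $\sigma:K\to\R$.
\end{proposition}

\begin{proof}
The operators $\Ad(g_i)$ are unitary, so $Q$ is their Gram matrix for the
Hilbert--Schmidt inner product, and is invertible. For $g\in\Gamma$, write
$\Ad(g)=\sum_iv_i\Ad(g_i)$. The vector $v$ is determined by the equations
\begin{equation}\label{eq:gram}
\sum_iv_iQ_{ij}=\tau(gg_j^{-1})-1\qquad(1\le j\le m),
\end{equation}
so $v\in K^m$. Let $K_0$ be the field generated by the numbers in the
statement. By \eqref{eq:gram}, the $K_0$-span of the $\Ad(g_i)$ is stable under
left multiplication by the gates. It contains the identity, and hence all of
$\Ad(\Gamma)$. As $\tr\Ad(g_i)=Q_{i1}$, taking traces gives $K=K_0$.

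Computing the norm of $\Ad(g)$ gives $v^{\mathsf T}Qv=d^2-1$. If $\sigma(Q)$ is
positive definite, then $\sigma(v)$ is bounded independently of $g$. So is
$\sigma(\tau(g))$, by the case $j=1$ of \eqref{eq:gram}, and
Lemma~\ref{lem:conj} places it in $[0,d^2]$. Conversely, under (c), the same
lemma shows that $\sigma(Q)$ is again a Gram matrix. Being invertible, it is
positive definite.
\end{proof}

\subsection{Hypotheses of the averaging theorem}

Assume (c), and let $\sigma\in\Gal(F/\Q)$. The map $R^\sigma$ is the direct sum
of a zero map and representations $\pi(g)=\rho(g^\sigma)$, where $\rho$ is a
nontrivial irreducible algebraic representation of $G$. Since $\Gamma^\sigma$
is Zariski dense, each such $\pi$ is nontrivial and irreducible. There are two
cases.

\paragraph{Real embeddings.}
Suppose that $\sigma(K)\subset\R$. By (c) and Lemma~\ref{lem:conj}, the group
$\Gamma^\sigma$ has compact closure. Hence $\pi$ has Property~1.

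\paragraph{Nonreal embeddings.}
Otherwise $\tau$ takes a nonreal value on $\Gamma^\sigma$. In this case $\pi$
has Property~2, by the next lemma, which is proved in Section~\ref{sec:tech}.

\begin{lemma}\label{lem:span}
Let $\Lambda$ be a Zariski dense subgroup of $G$ on which $\tau$ takes a
nonreal value, and let $\rho$ be a nontrivial irreducible algebraic
representation of $G$. Then $\rho(\Lambda)$ spans the full complex matrix
algebra over $\R$.
\end{lemma}

\subsection{Completing the proof}

Theorem~\ref{thm:avg} and \eqref{eq:design} now give a $t$-design in $\Gamma$,
possibly with repeated elements. The following lemma, also proved in
Section~\ref{sec:tech}, removes the repetitions and so establishes (a).

\begin{lemma}\label{lem:simple}
If $\Gamma$ contains a $t$-design with $N$ elements, then it contains a simple
$t$-design with $O(t\Delta N)$ elements.
\end{lemma}

It remains to partition $\Gamma$. Let $X\subset\Gamma$ be a simple $t$-design,
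translated so that $1\in X$. Enumerate $\Gamma$, and suppose that a finite set
$W$ has already been partitioned into designs of size $|X|$. Let $g$ be the
first element outside $W$. The group $\PU(d)$ is connected and has trivial
center. So, for $x\in X\setminus\{1\}$ and $w\in W$, the set of $h\in\PU(d)$
with $ghxh^{-1}=w$ is either empty or a coset of a proper closed subgroup, and
is nowhere dense. Some $h\in\Gamma$ avoids these finitely many closed sets. Then
$ghXh^{-1}$ is a simple $t$-design that contains $g$ and misses $W$. Repeating
this step exhausts $\Gamma$, and Theorem~\ref{thm:main} is proved.

\section{Sizes and counterexamples}\label{sec:more}

\subsection{Proof of Theorem~\ref{thm:size}}

\paragraph{Lower bound.}
Let $X\subset\Gamma$ be a $t$-design. For $1\le j\le t$,
\[
\sum_{x\in X}|x_{11}|^{2j}
=|X|\int|U_{11}|^{2j}\,dU=|X|\binom{j+d-1}{d-1}^{-1}.
\]
The left-hand side becomes an algebraic integer upon multiplication by a power
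of $q$. So the right-hand side lies in $\Z[1/q]$. Let $p$ be a prime with
$d\le p\le t$ and $p\nmid q$, and take $j=p-d+1$. Since $p$ divides
$\binom p{d-1}$, it divides $|X|$. By the prime number theorem, the product of
these primes is $e^{(1+o(1))t}$. (Divisibility conditions for rational designs
on the circle are studied in~\cite{MSS}.)

\paragraph{Upper bound.}
Define the distance between $U,V\in\PU(d)$ as the least operator norm of a
Hermitian matrix $B$ with $V=Ue^{iB}$. We claim that every finite
$\varepsilon$-net with $\varepsilon=1/(5t\delta)$ supports a weight $\mu$ with
$R(\mu)=0$.

If not, a separating hyperplane gives a real linear functional $f(U)$ of $R(U)$
that is positive on the net. It has mean zero, and we scale it so that
$\|f\|_\infty=1$. The entries of $M$ span a translation-invariant space of
functions on $\PU(d)$, of dimension $\delta$, and this space contains $f$. Its
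reproducing kernel equals $\delta$ on the diagonal. Hence
$\int|f|\ge\int f^2\ge1/\delta$, and so $\min f\le-1/(2\delta)$. For
$\|B\|\le1$, the function $s\mapsto f(Ue^{isB})$ is an exponential sum with
frequencies in $[-2t,2t]$. By Bernstein's inequality, $f$ is $2t$-Lipschitz. It
is therefore negative at some point of the net, a contradiction.

Now let $K$ be totally real. By (c) and Lemma~\ref{lem:conj}, every
$\Gamma^\sigma$ is conjugate to a dense subgroup of $\PU(d)$. By
\eqref{eq:mult}, conjugation does not affect the vanishing of $R(\mu)$. The
Solovay--Kitaev theorem~\cite{DN} states that, for a universal gate set, the
words of length $(\log(1/\varepsilon))^{O(1)}$ form an $\varepsilon$-net. So for
each $\sigma$ there is a weight $\mu_\sigma$, supported on words of length
$(\log t)^{O(1)}$, with $R^\sigma(\mu_\sigma)=0$. Applying
Lemma~\ref{lem:descent} to the convolution of these weights, we obtain a
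$t$-design whose elements are words of length at most $L=(\log t)^{O(1)}$.

To bound the multiplicities, let $S=\sum_gw_gM(g)$, where $g$ runs over these
words. Since $\Gamma$ is dense, the design condition $S=(\sum_gw_g)P$ is
equivalent to the condition that $M(s)S=S$ for every gate $s$, that is,
\[
\sum_gw_g\;q^{2t(L+1)}\kappa\bigl(M(sg)-M(g)\bigr)=0
\qquad\text{for every gate }s.
\]
These equations are linear in $S\in A$, so the system has rank at most
$\Delta$. By Lemma~\ref{lem:height}, its coefficients are integers of absolute
value at most $E=2e^{ct(L+1)}$. A nonzero nonnegative solution of minimal support
has at most $\Delta+1$ nonzero entries, and by Cramer's rule it is proportional
to a vector of minors of order at most $\Delta$. Hence there is a $t$-design of
size at most
\[
(\Delta+1)\,\Delta!\,E^\Delta=\exp\bigl(t^{d^2}(\log t)^{O(1)}\bigr).
\]
Lemma~\ref{lem:simple} makes it simple without changing the form of this bound.
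\qed

\subsection{Proof of Theorem~\ref{thm:examples}}

\paragraph{Braids.}
Let $\zeta=e^{2\pi i/r}$. For the stated values of $r$, the two braid generators
and their inverses form a universal algebraic gate set~\cite{FLW}. Up to scalars
and a simultaneous change of basis, the generators are the reduced Burau matrices
\[
b_1=\begin{pmatrix}-\zeta&1\\0&1\end{pmatrix},\qquad
b_2=\begin{pmatrix}1&0\\\zeta&-\zeta\end{pmatrix}.
\]
Thus $K\subset\Q(\zeta)\cap\R$, and $\zeta\mapsto\zeta^j$ induces a real
embedding of $K$ whenever $j$ is coprime to $r$. The matrix $b_1b_2^{-1}$ has
determinant $1$ and trace $1-\zeta-\zeta^{-1}$. So this embedding sends
$\tau(b_1b_2^{-1})$ to $\bigl(1-2\cos(2\pi j/r)\bigr)^2$, which exceeds $4$ if
$r/3<j<r/2$. We may take $j=(r-1)/2$ for odd $r\ge5$, $j=r/2-1$ for
$r\equiv0\pmod4$ with $r\ge8$, and $j=r/2-2$ for $r\equiv2\pmod4$ with
$r\ge14$. Hence (c) fails, and so does (b).

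\paragraph{Phase gates.}
If $e^{i\theta}$ is algebraic and $e^{4i\theta}\ne1$, then
Corollary~\ref{cor:clifford} applies. For the converse, consider the function
$f(U)=(U_{11}\overline{U_{22}})^4$. It has Haar mean zero, so it sums to zero
over any $4$-design. On $\SU(2)$ we have $f(U)=U_{11}^8$.

Let $\mathcal C\subset\SU(2)$ be the preimage of the Clifford group, namely the
binary octahedral group. Every entry of a matrix in $\mathcal C$ is a
nonnegative multiple of an eighth root of unity. Thus $f\ge0$ on $\mathcal C$,
and $f(1)=1$. Any design can be translated to contain $1$, so this settles the
case $e^{4i\theta}=1$.

Suppose now that $z=e^{i\theta/2}$ is transcendental. Let $\mathcal V$ be the
orbit under $\mathcal C$ of the first basis vector $e_1$. Then
$\langle u,v\rangle^8\ge0$ for all $u,v\in\mathcal V$. Each vector in
$\mathcal V$ is an eigenvector of exactly one of the three Pauli matrices, and
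eigenvectors of different Pauli matrices are never orthogonal. For each Pauli
matrix $a$, choose an eigenbasis $u_a,u_a'\in\mathcal V$, and put
\[
D_a=z\,u_au_a^*+z^{-1}u_a'u_a'^{\,*}.
\]
Conjugation by $\mathcal C$ permutes the six matrices $D_a^{\pm1}$, one of which
is the phase gate up to a scalar. So every element of $\Gamma$ has a
representative
\[
g=D_{a_1}^{k_1}\cdots D_{a_m}^{k_m}\,h,\qquad
m\ge0,\quad h\in\mathcal C,\quad k_i\ne0,\quad a_i\ne a_{i+1}.
\]
Then $g_{11}=e_1^*D_{a_1}^{k_1}\cdots D_{a_m}^{k_m}v$, where
$v=he_1\in\mathcal V$. If $e_1$ is an eigenvector of the first factor, that
factor contributes only a power of $z$, and we remove it. We do the same with
$v$ and the last remaining factor.

If no factor is left, then $g_{11}$ is $\langle e_1,v\rangle$ times a power of
$z$. Otherwise, expand the product as a Laurent polynomial in $z$. Exactly one
term has the highest degree. Its coefficient is a product of inner products of
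vectors in $\mathcal V$ that belong to different Pauli matrices, so it is
nonzero and has a positive eighth power.

In both cases, $f(g)$ is a Laurent polynomial in $z$, with algebraic
coefficients, that is either zero or has a positive leading coefficient. The
sum of these polynomials over a multiset containing $1$ is a nonzero Laurent
polynomial, which cannot vanish at the transcendental number $z$. So $\Gamma$
contains no $4$-design. \qed

\section{Proof of the technical lemmas}\label{sec:tech}

We now supply the two proofs that were omitted from Section~\ref{sec:main}.

\subsection{Proof of Lemma~\ref{lem:span}}

Regard $G$ as a real algebraic group, and let $H$ be the closure of $\Lambda$
in the real Zariski topology. The group $H$ is infinite and has finitely many
components, so its Lie algebra $\mathfrak h$ is a nonzero real subspace of
$\sld$. The complex subspaces $\mathfrak h\cap i\mathfrak h$ and
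$\mathfrak h+i\mathfrak h$ are invariant under the irreducible group
$\Ad(\Lambda)$. Therefore
\[
\mathfrak h=\sld\qquad\text{or}\qquad\sld=\mathfrak h\oplus i\mathfrak h .
\]
In the second case, $\Ad(\Lambda)$ consists of real matrices in any basis of
$\mathfrak h$, so $\tau$ is real on $\Lambda$, contrary to the assumption. Hence
$\mathfrak h=\sld$, and $H=G$ because $G$ is connected.

Every real linear functional on complex matrices has the form
$Y\mapsto\re\tr(BY)$. Suppose that it vanishes on $\rho(\Lambda)$. Since $H=G$,
it vanishes on $\rho(G)$. The holomorphic function $g\mapsto\tr(B\rho(g))$ then
has real part zero, so it is constant. Its average over $\PU(d)$ is zero,
because $\rho$ is nontrivial and irreducible. Thus it vanishes identically, and
$B=0$ by Burnside's theorem. \qed

\subsection{Proof of Lemma~\ref{lem:simple}}

Let $x_1,\dots,x_N$ be the given design, listed with multiplicity. Note that
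$N\ge2$, since $R(x)\ne0$ for all $x$. We will replace each $x_j$ by a set
$x_jY_j$, where the sets $Y_j$ are disjoint and have the same moments. They come
from a standard combination of the pigeonhole principle with the sunflower
lemma of Erd\H os and Rado~\cite{ER}. That lemma says that any family of more
than $k!(N-1)^k$ sets of size $k$ contains $N$ sets whose pairwise
intersections are all equal.

The group $\Gamma$ is dense in $\PU(d)$, so it is not virtually solvable. By the
Tits alternative~\cite{Tits}, it contains two elements $a,b$ that generate a
free group of rank two. Suppose that each is a product of at most $\ell$ gates.
Let $Z=\{x_i^{-1}x_j:1\le i,j\le N\}$, a symmetric set that contains $1$. From
the $2^L$ positive words of length $L$ in $a$ and $b$, choose greedily a set
$\Omega$ with $|\Omega|\ge2^L/N^2$ such that
\begin{equation}\label{eq:sep}
y\notin Zy'\qquad\text{for all distinct }y,y'\in\Omega .
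\end{equation}

Let $k$ be the least integer with $k\log2>ct\ell\Delta$, so that
$k=O(t\Delta)$. By Lemma~\ref{lem:height}, the sum $\sum_{y\in Y}M(y)$ takes at
most $(2ke^{ct\ell L}+1)^\Delta$ values as $Y$ ranges over the $k$-subsets of
$\Omega$. For large $L$, the number of these subsets is at least
$\bigl(2^L/(kN^2)\bigr)^k$. By the choice of $k$, the second quantity divided by
the first tends to infinity with $L$. So, for large $L$, more than $k!(N-1)^k$
of the subsets have the same sum.

Take a sunflower of $N$ sets among them, and delete the common intersection.
This leaves pairwise disjoint nonempty sets $Y_1,\dots,Y_N\subset\Omega$, each
of size at most $k$, such that $S=\sum_{y\in Y_j}M(y)$ does not depend on $j$.
By \eqref{eq:mult} and \eqref{eq:design},
\[
\sum_{j=1}^N\sum_{y\in Y_j}R(x_jy)=\Bigl(\sum_{j=1}^NR(x_j)\Bigr)S=0 .
\]
So the elements $x_jy$ form a $t$-design of size at most $kN$. If $x_iy=x_jy'$
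with $y\in Y_i$ and $y'\in Y_j$, then $y\in Zy'$. Hence $y=y'$ by
\eqref{eq:sep}, and $i=j$ by disjointness. The design is therefore simple. \qed

\end{document}
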